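\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\ep{\varepsilon}\def\de{\delta}\def\ka{\kappa}\def\la{\lambda}
\def\La{\Lambda}\def\om{\omega}\def\Om{\Omega}\def\Si{\Sigma}\def\vpi{\varpi}
\def\bC{\mathbb{C}}\def\bP{\mathbb{P}}\def\bR{\mathbb{R}}
\def\bT{\mathbb{T}}\def\bZ{\mathbb{Z}}
\def\cD{\mathcal{D}}\def\cH{\mathcal{H}}\def\cL{\mathcal{L}}
\def\ii{\mathrm{i}}\def\one{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\title{Finite Markov chains coupled to open quantum systems and an application
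to the tracking problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a $D$-level quantum system governed by a Lindblad equation with $L$
jump operators. The system can be tracked with finite memory if it can be
coupled to a finite Markov chain so that its state, given the chain, is pure.
Karasik and Wiseman showed that a two-state chain suffices when $D=2$. Parameter
counts by them and by Warszawski and Wiseman predict that about $D^2$ states
suffice in general. Treating the problem as a case of the eigenfunction coupling
of Kurtz and Swanson, we prove that, for $D\ge3$, almost every system can be
tracked with finite memory if and only if $L\ge D-1$. If $2L\le D-3$, almost no
system can. Even when the number of states needed is finite, no function of $D$
bounds it. If the Hamiltonian is multiplied by a large number $\Om$, it grows at
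least linearly in $\Om$ for almost every system. For $L\ge2D-2$, it is almost
always at most $\Om^{2-2/(D-1)+o(1)}$, and this exponent is attained on a set of
positive measure.
\end{abstract}

\section{Introduction}\label{S:intro}

Let $D\ge2$ and $L\ge1$, and consider the master equation $\rho'=\cL\rho$ for a
$D\times D$ density matrix, where
\begin{equation}\label{ME}
    \cL\rho = G\rho + \rho G^* + \sum_{l=1}^L c_l\rho c_l^*,
    \qquad G = -\ii H - \frac12\sum_{l=1}^L c_l^*c_l.
\end{equation}
The Hamiltonian $H$ is Hermitian, and the jump operators $c=(c_1,\ldots,c_L)$
are arbitrary complex matrices. We call $(H,c)$ a \textit{system}. ``Almost
every'' refers to Lebesgue measure on the real vector space of systems. Almost
every system is irreducible, meaning that $G,c_1,\ldots,c_L$ have no nontrivial
common invariant subspace. An irreducible system is ergodic, that is, it has a
unique stationary state (see \cite{Ev}).

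An observer who monitors the environment perfectly can assign a pure state to
the system at each time. This state usually takes infinitely many values. The
observer may, however, adapt the monitoring to the past outcomes, and try to
confine it to finitely many rank one projections $\Pi_1,\ldots,\Pi_N$. A
classical memory with $N$ states then tracks the system exactly. By \cite{WV,KW},
this can be done precisely when
\begin{equation}\label{link}
    \cL\Pi_i = \sum_{j=1}^N Q_{ij}\Pi_j, \qquad 1\le i\le N,
\end{equation}
for the generator $Q$ of some continuous time Markov chain $Y$. The chain is the
content of the memory, and $\Pi_{Y(t)}$ is the conditional state of the system.
A solution of \eqref{link} is called a physically realizable ensemble, or here
simply an \textit{ensemble}, and the $\Pi_i$ are its \textit{members}. Let
$K(H,c)$ be the least size of an ensemble, with $K(H,c)=\infty$ if there is
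none.

The tracking problem of Karasik and Wiseman \cite{KW} asks whether $K$ is finite
and how large it is. They proved that $K\le2$ for every ergodic system with
$D=2$. For larger $D$, they counted equations and unknowns in \eqref{link} and
argued that ensembles should exist, with sizes starting at $(D-1)^2+1$.
Warszawski and Wiseman \cite{WW1} used Nullstellensatz certificates to show that
sampled systems have $K>D$. They also refined the count to take account of $L$,
and predicted that $K\sim D^2$ in the absence of symmetry. Ensembles for systems
with symmetries are studied in \cite{WW1,WW2}. For $D\ge3$, we know of no
earlier proof that $K$ is typically finite, that it can be infinite, or that it
is unbounded.

We settle these questions for every $D\ge3$. Theorems \ref{T:many} and
\ref{T:open} show that
\begin{equation}\label{threshold}
    K(H,c)<\infty \text{ for almost every }(H,c)
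    \quad\Longleftrightarrow\quad L\ge D-1.
\end{equation}
If $L\le D-2$, then $K=\infty$ on a nonempty open set, and if $2L\le D-3$, then
$K=\infty$ almost everywhere (Theorem \ref{T:few}). The prediction $K\sim D^2$
fails for every $L$, since $K(\Om H,c)$ almost always grows at least linearly as
$\Om\to\infty$ (Theorem \ref{T:linear}). Now let $L\ge2D-2$. This includes
$L=D^2-1$, which is enough to represent every Lindblad generator. Theorems
\ref{T:upper} and \ref{T:lower} show that
\begin{equation}\label{exponent}
    K(\Om H,c) \le \Om^{\,2-2/(D-1)+o(1)}
\end{equation}
for almost every system, with equality on a set of positive measure. For $D=3$
and $L\ge4$, almost every system takes $\log_2\Om+O(1)$ bits to track.

Our starting point is the coupling of Kurtz and Swanson \cite{KS}, which belongs
to the theory of intertwinings \cite{RP,DF}. Given eigenfunctions $\eta_k$ of
the adjoint of a Markov generator, they choose a finite generator $Q$ with the
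same eigenvalues and with right eigenvectors $\xi^{(k)}$. The functions
$\alpha_i=\sum_k\xi_i^{(k)}\eta_k$ then satisfy the analogue of \eqref{link}.
All that remains is the open condition $\alpha_i>0$, under which $\alpha_{Y(t)}$
is the conditional density of the process. The tracking problem asks for the
same coupling with each $\alpha_i$ a matrix of rank one.

We use this idea in both directions. To construct ensembles, we move the open
positivity condition from $\Pi_i$, where it cannot hold, to
$\cL\Pi_i+r\Pi_i$, where it absorbs the errors of a discretization. For lower
bounds, we use the fact that the chain must share eigenvalues with $\cL$ and
reproduce its evolution. The small eigenvalues, which are the ones used for
metastability in \cite{KS}, turn out not to yield pure states. The chain must
therefore also follow the fast oscillations. Related arguments with invariant
polytopes and with Theorem \ref{T:DD} are familiar from the theory of phase-type
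distributions \cite{OC}, and invariant subspaces of $\cL$ were used to search
for ensembles in \cite{WW2}.

The general construction is given in Section \ref{S:gen}, and it is applied to
generic systems in Section \ref{S:generic}. Section \ref{S:weak} treats the
limit $\Om\to\infty$. Two quoted results are stated in the appendix.

\section{The general coupling}\label{S:gen}

\subsection{Assumptions and definitions}

Let $\cH$ be the real space of $D\times D$ Hermitian matrices, and let
$\|\cdot\|$ be the Hilbert--Schmidt norm. A nonzero $\phi\in\bC^D$ determines
the pure state $[\phi]=\phi\phi^*/|\phi|^2$. The pure states form a compact
manifold $\bP\subset\cH$ of dimension $2D-2$. For $E\subset\cH$, let $\cone(E)$
be the set of finite nonnegative combinations of elements of $E$, and let
$\cone^\circ(E)$ be its interior in $\cH$. Each point of $\cone^\circ(E)$ is
interior to a simplex with vertices in $\cone(E)$, and so lies in
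$\cone^\circ(F)$ for some finite $F\subset E$.

\begin{defn}
Let $V(\phi)=\spn\{\phi,c_1\phi,\ldots,c_L\phi\}$. The vector $\phi$, or the
state $[\phi]$, is \textit{regular} if $V(\phi)=\bC^D$, and \textit{singular}
otherwise. A set $E\subset\bP$ \textit{supports} a state $\Pi\in\bP$ if
\[
    \cL\Pi + r\Pi \in \cone^\circ(E) \quad\text{for some }r\in\bR.
\]
\end{defn}

The singular vectors are the common zeros of a family of homogeneous complex
polynomials. Our construction requires the following.

\begin{assum}\label{A:reg}
\begin{enumerate}[(i)]
    \item For every $\phi\ne0$, the space $V(\phi)$ contains a regular vector.
    \item Every eigenvector of $G$ is regular.
\end{enumerate}
\end{assum}

Before using this assumption, we record what \eqref{link} implies for an
arbitrary system.

\begin{lemma}\label{L:nec}
Let $\Pi_i=[\phi_i]$, with $|\phi_i|=1$, be the members of an ensemble.
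\begin{enumerate}[(i)]
    \item If $T$ is a linear map into an inner product space and $T\phi_i=0$,
    then
    \[
        \sum_{j\ne i}Q_{ij}|T\phi_j|^2 = \sum_l|Tc_l\phi_i|^2.
    \]
    \item The space $V(\phi_i)$ is spanned by $\phi_i$ and the $\phi_j$ with
    $Q_{ij}>0$, and it contains $G\phi_i$.
    \item The complex span of the members is invariant under $\cL$, and every
    eigenvalue of $\cL$ on this span is an eigenvalue of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply $Z\mapsto\tr(TZT^*)$ to \eqref{link}. By (i), the two spans in
(ii) are annihilated by the same linear functionals, so they are equal. If $T$
is such a functional, then multiplying \eqref{link} on the left by $T$ gives
$TG\phi_i=0$. For (iii), the map $x\mapsto\sum_ix_i\Pi_i$ exhibits the
restriction of $\cL$ to the span as a quotient of $Q^T$.
\end{proof}

\begin{rmk}
Suppose $\cL$ has a basis of eigenvectors, $\cL\eta_k=\la_k\eta_k$, and write
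$\Pi_i=\sum_k\xi^{(k)}_i\eta_k$. Then \eqref{link} says that
$Q\xi^{(k)}=\la_k\xi^{(k)}$ for all $k$. Every ensemble thus has the form used
in \cite{KS}, with complex eigenvalues allowed.
\end{rmk}

\subsection{Construction of the coupling}

The first lemma below reduces the problem to finding a compact set that supports
its own states. The second supplies the main part of such a set.

\begin{lemma}\label{L:support}
\begin{enumerate}[(i)]
    \item If $E$ supports every state in a compact set $C\subset\bP$, then so
    does some finite subset of $E$.
    \item A dense subset of $\bP$ supports every regular state.
    \item If a nonempty compact set $E\subset\bP$ supports each of its states,
    then $K<\infty$ on a neighborhood of $(H,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each state of $C$ is supported by a finite subset of $E$, which also supports
all nearby states. Compactness gives (i).

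If $E$ is dense, then the convex set $\cone(E)$ is dense in the positive
semidefinite matrices. Hence $\cone^\circ(E)$ contains every positive definite
matrix. If $\Pi=\phi\phi^*$ is regular, then for nonzero $w\perp\phi$,
\[
    w^*(\cL\Pi)w = \sum_l|w^*c_l\phi|^2 > 0.
\]
So $\cL\Pi+r\Pi$ is positive definite for large $r$, which proves (ii).

For (iii), take by (i) a finite set $\{\Pi_1,\ldots,\Pi_N\}\subset E$ that
supports every state of $E$. It supports its own states, and it continues to do
so when $\cL$ is perturbed slightly. This gives \eqref{link} with $Q_{ij}\ge0$
for $j\ne i$. Taking traces shows that the rows of $Q$ sum to zero.
\end{proof}

\begin{lemma}\label{L:core}
Under Assumption \ref{A:reg}, there is a compact set $E_0$ of regular states
with the following properties.
\begin{enumerate}[(i)]
    \item For every regular $\Pi$, we have
    $\Pi+\sum_lc_l\Pi c_l^*\in\cone^\circ(E_0)$.
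    \item For every $\phi\ne0$, there is a $t\in[0,1]$ with
    $[e^{tG}\phi]\in E_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both properties pass to larger sets, so we may arrange them separately.

Let $M(\phi)$ be the $D\times(L+1)$ matrix with columns
$\phi,c_1\phi,\ldots,c_L\phi$. Fix any unit vector $\phi$. By Assumption
\ref{A:reg}(i), the set of $s\in\bC^{L+1}$ for which $M(\phi)s$ is singular is a
proper algebraic subset, so its complement is dense. As in the preceding proof,
there are finitely many $s_k$ in this complement such that the identity matrix
is interior to the cone generated by the $s_ks_k^*$. The vectors $M(\psi)s_k$
remain regular for $\psi$ in a compact neighborhood of $\phi$ in the unit
sphere. If such a $\psi$ is itself regular, then $Z\mapsto M(\psi)ZM(\psi)^*$
maps the Hermitian matrices of order $L+1$ onto $\cH$, and is therefore open.
Hence
\[
    \psi\psi^* + \sum_lc_l\psi\psi^*c_l^* = M(\psi)M(\psi)^*
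        \in \cone^\circ\big(\{[M(\psi)s_k]\}_k\big).
\]
Cover the sphere by finitely many of these neighborhoods. The states
$[M(\psi)s_k]$ that arise form a compact set of regular states satisfying (i).

Suppose $e^{tG}\phi$ is singular for all $t\in[0,1]$. By analyticity, it is
singular for all $t\in\bC$. Choose $\zeta\in\bC$ so that the numbers
$\operatorname{Re}(\zeta\la)$ are distinct for distinct eigenvalues $\la$ of
$G$. By the Jordan form, $[e^{s\zeta G}\phi]$ converges as $s\to\infty$ to the
state of an eigenvector of $G$. That eigenvector is singular, contrary to
Assumption \ref{A:reg}(ii). Thus each state has a compact neighborhood that some
$e^{tG}$, $t\in[0,1]$, carries into the regular states. Finitely many of these
images give (ii).
\end{proof}

\begin{thm}\label{T:main}
If $(H,c)$ satisfies Assumption \ref{A:reg}, then $K<\infty$ on a neighborhood
of $(H,c)$.
\end{thm}

\begin{proof}
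Let $W$ be the set of states $[\phi]$ such that $e^{tG}\phi$ is regular for all
$t\in[0,1]$. The singular states form a proper complex subvariety $S$ of $\bP$,
which is a finite union of manifolds of real dimension at most $2D-4$. The
complement of $W$ is a smooth image of $[0,1]\times S$, and so has measure zero.
Hence $W$ is dense.

Let $E_0$ be as in Lemma \ref{L:core}. By Lemma \ref{L:support}, some finite
$F\subset W$ supports every state of $E_0$. For $[\phi]\in F$, choose
$t_\phi\in[0,1]$ with $[e^{t_\phi G}\phi]\in E_0$, and define
\[
    E = E_0 \cup \{[e^{tG}\phi]: [\phi]\in F,\ 0\le t\le t_\phi\}.
\]
This is a compact set of regular states. It contains $F$, so it supports every
state of $E_0$.

Any other state of $E$ has the form $\Pi=[e^{tG}\phi]$ with $t<t_\phi$. For
small $\de>0$, we then have $e^{\de G}\Pi e^{\de G^*}\in\cone(E)$, and
\[
    \cL\Pi + (1+\de^{-1})\Pi = \de^{-1}e^{\de G}\Pi e^{\de G^*}
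        + \Big(\Pi + \sum_lc_l\Pi c_l^* + O(\de)\Big).
\]
By Lemma \ref{L:core}(i), the term in parentheses lies in $\cone^\circ(E_0)$
when $\de$ is small. So $E$ supports $\Pi$, and Lemma \ref{L:support}(iii)
applies.
\end{proof}

\section{Generic systems}\label{S:generic}

From here on, $D\ge3$. In this section we regard $(G,c)$ as a free tuple of
complex matrices, and call a set of tuples \textit{negligible} if it lies in the
zero set of a nonzero complex polynomial. Such a set meets the systems in a null
set. Indeed, fix a $c$ for which the polynomial is not identically zero in $G$.
Since the Hermitian matrices are a real form of the complex matrices, it is not
identically zero in $H$ after the substitution \eqref{ME}.

We use two standard facts. The union of an algebraic family, with $m$
parameters, of sets of codimension greater than $m$ is negligible. Also, the
values of a matrix on linearly independent vectors can be prescribed freely, so
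the codimensions of conditions imposed at such vectors add. All dimensions in
this section are complex.

\subsection{Systems with many jump operators}

\begin{lemma}\label{L:hyper}
For $c$ outside a negligible set,
$p(\phi)=\det(\phi,c_1\phi,\ldots,c_{D-1}\phi)$ does not vanish identically on
any hyperplane.
\end{lemma}

\begin{proof}
Consider the tuples $(c_0,\ldots,c_{D-1})$ for which
$\det(c_0\phi,\ldots,c_{D-1}\phi)$ vanishes on some hyperplane. They form an
algebraic set, because the space of hyperplanes is projective. It suffices to
find one tuple outside this set. We can then perturb it to make $c_0$
invertible, and multiply on the left by $c_0^{-1}$.

Take the matrix with linear forms $a_1(\phi),\ldots,a_D(\phi)$ on the diagonal,
linear forms $b_1(\phi),\ldots,b_D(\phi)$ on the cyclic superdiagonal, and zeros
elsewhere. Its determinant is $\prod a_j\pm\prod b_j$. Choose the forms
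generically, and suppose the determinant vanishes on the kernel of a form $f$.
If $f$ is proportional to a factor of one product, then it is proportional to a
factor of the other, which is impossible. Otherwise, unique factorization gives
a permutation $\sigma$ with $f\in\spn\{a_j,b_{\sigma(j)}\}$ for all $j$. But
three generic two-dimensional subspaces of a space of dimension $D\ge3$ meet
only in $0$.
\end{proof}

\begin{thm}\label{T:many}
If $L\ge D-1$, then $K<\infty$ on an open set of full measure.
\end{thm}

\begin{proof}
By Theorem \ref{T:main}, it suffices to show that Assumption \ref{A:reg} fails
only on a negligible set.

For (i), we may assume $L=D-1$, since further jump operators only enlarge each
$V(\phi)$. The singular vectors are then the zeros of $p$. Suppose $p$ vanishes
on $V(\phi)$, and write $\dim V(\phi)=k=D-r$. Lemma \ref{L:hyper} disposes of
$r\le1$, so let $r\ge2$. After reordering the $c_l$, the vectors $\phi$ and
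$\psi_l=c_l\phi$, $l<k$, are a basis of $V(\phi)$. Up to a common scalar, this
basis depends on $kD-1$ parameters. Given the basis, the equations
$c_l\phi=\psi_l$ have codimension $(k-1)D$. The remaining $r$ vectors $c_l\phi$
must lie in its span, which has codimension $r^2$. The equations $p(\psi_l)=0$
have codimension $k-1$. The total exceeds $kD-1$ by $r^2-r>0$, as required.

The tuples for which (ii) fails form an algebraic set, again because the
eigenvector ranges over a projective space. To see that this set is proper, take
a $c$ that has a regular vector. The regular vectors are then dense, and we may
take $G$ diagonal, with distinct eigenvalues, in a basis of regular vectors.
\end{proof}

\begin{rmk}\label{R:elliptic}
If $L\ge2D-2$, then for almost every $c$, all states are regular. Indeed, $\phi$
is singular when some nonzero functional $f$ has $f(\phi)=0$ and $f(c_l\phi)=0$
for all $l$. Up to scalars, the pairs with $f(\phi)=0$ depend on $2D-3$
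parameters, and each pair imposes $L$ independent conditions on $c$.
\end{rmk}

\subsection{Systems with few jump operators}

We begin with an explicit ergodic system that cannot be tracked.

\begin{expl}
Consider a driven three-level atom with one decay channel,
\[
    H = e_1e_2^* + e_2e_1^* + e_2e_3^* + e_3e_2^*, \qquad c_1 = e_1e_3^*.
\]
Let $V$ be invariant under $G$ and $c_1$. If $V\perp e_3$, then $V$ is invariant
under $H$, and $V=0$ because $e_3$ is cyclic for $H$. Otherwise $e_1\in V$, and
$V=\bC^3$ because $e_1$ is cyclic for $G$. So the system is irreducible.

Suppose there is an ensemble. By Lemma \ref{L:nec}(ii), the vectors of the
members that the chain can reach from $[\phi_1]$ all lie in
$\spn\{\phi_1,e_1\}$, and their span is invariant under $G$ and $c_1$. This is a
contradiction, so $K=\infty$.
\end{expl}

\begin{thm}\label{T:few}
If $2L\le D-3$, then $K=\infty$ for almost every system.
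\end{thm}

\begin{proof}
Let $[\phi]$ be a member of an ensemble, and write $\dim V(\phi)=k+1$, where
$0\le k\le L$. By Lemma \ref{L:nec}(ii), there are members
$[\psi_1],\ldots,[\psi_k]$ such that $\phi,\psi_1,\ldots,\psi_k$ is a basis of
$V(\phi)$. These $k+1$ states depend on $(k+1)(D-1)$ parameters.

Given the states, the vectors $G\phi,c_1\phi,\ldots,c_L\phi$ must lie in the
span of the basis. This has codimension $(L+1)(D-k-1)$. For each $j$, the $L+1$
vectors $G\psi_j,c_1\psi_j,\ldots,c_L\psi_j$ must be dependent in
$\bC^D/\bC\psi_j$. This has codimension $D-1-L$. The total codimension exceeds
the number of parameters by
\[
    L(D-1) - k(2L+1) \ge L(D-2L-2) > 0.
\]
The systems that have an ensemble therefore lie in a negligible set.
\end{proof}

\section{Weakly damped systems}\label{S:weak}

\subsection{Assumptions on the Hamiltonian}

We now study the system $(\Om H,c)$ as $\Om\to\infty$. Its generator is
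\[
    \cL_\Om = \Om X + \cD, \qquad XZ = -\ii(HZ-ZH),
\]
where $\cD$ is the generator of $(0,c)$. Let $\ka=2\sum_l\|c_l\|_{\rm op}^2$.
This bounds the operator norm of $\cD$ for both the trace norm and the
Hilbert--Schmidt norm.

Coordinates are taken in an orthonormal basis with $He_j=h_je_j$, and we put
$g=\min_{j\ne k}|h_j-h_k|$. The group $\bT$ of diagonal unitary matrices acts on
$\bP$ by conjugation. Let
\[
    \Si_j = \{[\phi]: e_j^*\phi=0\}, \qquad \Si = \Si_1\cup\cdots\cup\Si_D,
    \qquad d = D-2.
\]
For each $j$, fix some $k\ne j$ and define
$\om^{(j)}=((h_m-h_k)/2\pi)_{m\ne j,k}\in\bR^d$. Let $x\in\bR^d/\bZ^d$ act on
$\Si_j$ by multiplying the $m$th coordinate by $e^{-2\pi\ii x_m}$. On $\Si_j$,
the map $e^{sX}$ is then the action of $s\om^{(j)}$.

\begin{assum}\label{A:H}
\begin{enumerate}[(i)]
    \item If $n\in\bZ^D\setminus\{0\}$ and $\sum_jn_j=0$, then
    $\sum_jn_jh_j\ne0$.
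    \item If $D\ge4$, then each $\om^{(j)}$ satisfies the conclusions of Theorem
    \ref{T:dioph}.
\end{enumerate}
\end{assum}

Almost every $H$ satisfies this assumption. By (i), we have $g>0$. By (i) and
Kronecker's theorem, a closed set or a finite measure on $\bP$ that is invariant
under $e^{sX}$ for all $s\ge0$ is invariant under $\bT$.

\begin{lemma}\label{L:follow}
For any ensemble of any system $(\Om H,c)$, and all $i$ and $s\ge0$,
\begin{align}
    E^i\|\Pi_{Y(s/\Om)} - e^{sX}\Pi_i\|^2 &\le 2\ka s/\Om,\label{follow}\\
    \sum_jQ_{ij}\|\Pi_j-\Pi_i\|^2 &\le 2\ka.\label{QV}
\end{align}
In particular, some member is within $(2\ka s/\Om)^{1/2}$ of $e^{sX}\Pi_i$.
\end{lemma}

\begin{proof}
By \eqref{link}, $E^i\Pi_{Y(t)}=e^{t\cL_\Om}\Pi_i$. Both $e^{t\cL_\Om}$ and
$e^{t\Om X}$ are contractions of $\cH$ for the trace norm. By Duhamel's formula,
their values at $\Pi_i$ differ by at most $\ka t$ in that norm. Since
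$\|\Pi-\Pi'\|^2=2-2\tr(\Pi\Pi')$ for pure states, this gives \eqref{follow}. The
left side of \eqref{QV} is
$-2\tr(\Pi_i\cL_\Om\Pi_i)=-2\tr(\Pi_i\cD\Pi_i)\le2\ka$.
\end{proof}

We can now complete the proof of \eqref{threshold}.

\begin{thm}\label{T:open}
Let $L\le D-2$. For almost every $(H,c)$, there exist $\Om_0$ and a neighborhood
of $(H,c)$ such that $K(\Om H',c')=\infty$ for all $\Om\ge\Om_0$ and all
$(H',c')$ in this neighborhood. In particular, $K=\infty$ on a nonempty open
set.
\end{thm}

\begin{proof}
Since $L+2\le D$, almost every system satisfies Assumption \ref{A:H} and
\begin{equation}\label{indep}
    e_j\wedge e_k\wedge c_1e_j\wedge\cdots\wedge c_Le_j \ne 0,
    \qquad j\ne k.
\end{equation}
Fix such a system. If the conclusion fails, then there are ensembles $E_n$ of
systems $(\Om_nH_n,c^{(n)})$ with $\Om_n\to\infty$ and $(H_n,c^{(n)})\to(H,c)$.
Along a subsequence, $E_n$ converges in the Hausdorff metric to a compact set
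$E$. By Lemma \ref{L:follow}, $E$ is invariant under $e^{sX}$ for $s\ge0$, and
hence under $\bT$.

By Lemma \ref{L:nec}(ii), each member $[\phi]$ of an ensemble satisfies
$\phi\wedge G\phi\wedge c_1\phi\wedge\cdots\wedge c_L\phi=0$. Applying this to
$E_n$, dividing by $\Om_n$, and passing to the limit gives
\begin{equation}\label{wedge}
    \phi\wedge H\phi\wedge c_1\phi\wedge\cdots\wedge c_L\phi = 0,
    \qquad [\phi]\in E.
\end{equation}
Suppose some $[\phi]\in E$ has nonzero $j$th and $k$th coordinates, where
$j\ne k$. The left side of \eqref{wedge} is a complex polynomial that vanishes
on $\bT\phi$, so it vanishes on $\spn\{e_j,e_k\}$. For $\psi=e_j+\de e_k$ with
$\de\ne0$, the product $\psi\wedge H\psi$ is a nonzero multiple of
$e_j\wedge e_k$. Letting $\de\to0$ contradicts \eqref{indep}. Hence
$E\subset\{[e_1],\ldots,[e_D]\}$.

If the chain can jump from $[\phi]$ to $[\psi]$, then $\psi\in V(\phi)$. So by
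\eqref{indep}, for large $n$ there are no jumps from the members near $[e_j]$ to
those near $[e_k]$, $k\ne j$. Fix $[e_j]\in E$. The members near $[e_j]$ carry a
stationary distribution of the chain. Its mean $\rho_n$ is a stationary state of
the $n$th system, and $\rho_n\to[e_j]$. Take the inner product of the
stationarity equation with the eigenprojection of $H_n$ that converges to
$[e_j]$. The Hamiltonian term drops out, and in the limit,
\[
    0 = e_j^*(\cD[e_j])e_j = -\sum_l\dist(c_le_j,\bC e_j)^2.
\]
This contradicts \eqref{indep}.
\end{proof}

\subsection{Spectral properties of the generator}

On the space of complex matrices, $X$ is skew-adjoint. When $g>0$, its kernel
consists of the diagonal matrices, and its other eigenvalues have modulus at
least $g$. Each eigenvalue $\la$ of $\cL_\Om$ is within $\ka$ of an eigenvalue
of $\Om X$. So for $g\Om\ge4\ka>0$, either $|\la|\le\ka$, or
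\begin{equation}\label{fast}
    |\operatorname{Re}\la|\le\ka, \qquad |\operatorname{Im}\la|\ge g\Om-\ka.
\end{equation}
Let $S_\Om$ be the spectral subspace of the eigenvalues with $|\la|\le\ka$. A
coupling built from the small eigenvalues alone would have its conditional
states in $S_\Om$.

\begin{lemma}\label{L:slow}
For almost every system, $S_\Om$ contains no pure state when $\Om$ is large.
\end{lemma}

\begin{proof}
Almost every system has $g>0$ and
\begin{equation}\label{coh}
    (\cD[e_m])_{jk} = \sum_l(c_l)_{jm}\overline{(c_l)_{km}} \ne 0
    \qquad\text{for distinct }j,k,m.
\end{equation}
On the circle $|z|=2\ka$, the resolvent of $\cL_\Om$ has norm at most $1/\ka$.
By the Cauchy integral formula, $\|\cL_\Om Z\|\le4\ka\|Z\|$ for $Z\in S_\Om$.
Hence $\Om\|XZ\|\le5\ka\|Z\|$, and the off-diagonal entries of $Z$ are
$O(\|Z\|/\Om)$.

Suppose $S_\Om$ contains a pure state $\Pi$ along a sequence $\Om\to\infty$.
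Then the off-diagonal entries of both $\Pi$ and $\cL_\Om\Pi$ are $O(1/\Om)$.
Along a subsequence, $\Pi\to[e_m]$ for some $m$. Since $D\ge3$, we can choose
$j,k$ so that $j,k,m$ are distinct. Because $\Pi$ has rank one,
$\Pi_{jk}=\Pi_{jm}\Pi_{mk}/\Pi_{mm}=O(\Om^{-2})$. Therefore
\[
    (\cD\Pi)_{jk} = (\cL_\Om\Pi)_{jk} + \ii\Om(h_j-h_k)\Pi_{jk} = O(1/\Om),
\]
contrary to \eqref{coh}.
\end{proof}

\begin{thm}\label{T:linear}
Let $L\ge1$. For almost every $(H,c)$ and all sufficiently large $\Om$,
\[
    K(\Om H,c) \ge \pi\Big(\frac{g\Om}{\ka}-1\Big).
\]
\end{thm}

\begin{proof}
By Lemma \ref{L:slow}, the span of an ensemble is not contained in $S_\Om$. By
Lemma \ref{L:nec}(iii), $Q$ then has an eigenvalue satisfying \eqref{fast}. Now
apply Theorem \ref{T:DD}.
\end{proof}

\begin{cor}
If $L\ge D-1$, then for every $N$, we have $N<K<\infty$ on a nonempty open set
of systems.
\end{cor}

\begin{proof}
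The set $\{K>N\}$ is semialgebraic. By Theorem \ref{T:linear}, countably many
rescalings of it in $H$ cover almost every system. So it has positive measure,
and hence nonempty interior. Intersect the interior with the open set of Theorem
\ref{T:many}.
\end{proof}

\subsection{An upper bound on the size of the chain}

We build an ensemble near $\Si$, where the orbits of $\bT$ have dimension at
most $d$. The first lemma constructs a random walk that follows these orbits.
The second shows that, up to a drift, $\cD$ can be realized by jumps into $\Si$.

Let $H$ satisfy Assumption \ref{A:H}. Fix any $\tau>d-1$ if $d\ge2$, and let
$\tau=0$ if $d=1$. The density statement in Theorem \ref{T:dioph}(i) then holds
for each $\om^{(j)}$, trivially so when $d=1$.

\begin{lemma}\label{L:lattice}
Let $\om=\om^{(j)}$ and $\ep>0$. For large $\Om$, there exist a lattice
$\La\supset\bZ^d$ and finitely supported rates $q_x\ge0$, $x\in\La$, such that
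\[
    \sum_xq_xx = \Om\om, \qquad \sum_xq_x|x|^2 \le C\ep, \qquad
    |\La/\bZ^d| \le C_\ep\Om^{2-2/(\tau+2)}.
\]
Here $C$ does not depend on $\ep$ or $\Om$, and $C_\ep$ does not depend on
$\Om$.
\end{lemma}

\begin{proof}
Put $\eta=(\ep/\Om)^{1/(\tau+2)}$ and $\ell_0=C_0\eta^{-\tau}$, with $C_0$ as in
Theorem \ref{T:dioph}(i). Every orbit segment of duration $\ell_0$ is
$\eta$-dense in $\bR^d/\bZ^d$. So there are $\ell\in[\ell_0,2\ell_0]$ and
$p\in\bZ^d$ with $|p-\ell\om|\le\eta$. Let
\[
    M = \lceil\ell\Om/\ep\rceil, \qquad \La = \bZ^d + \bZ\,p/M.
\]
Then $|\La/\bZ^d|\le M$, which is of the stated order. The segment from $0$ to
$p$ is $2\eta$-dense modulo $\bZ^d$, and $|p|/M\le\eta$ for large $\Om$. Hence
$\La$ is $3\eta$-dense in $\bR^d$.

Give the jump $p/M$ the rate $\Om M/\ell$. It contributes $O(\ep)$ to the second
moment, and leaves a drift $w=\Om(\om-p/\ell)$ with $|w|\le\Om\eta/\ell$. For
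each unit vector $u$, some $x\in\La$ is within $3\eta$ of $6\eta u$, and this
$x$ has $|x|\le9\eta$ and $x\cdot u\ge3\eta$. The convex hull of
$\{x\in\La:|x|\le9\eta\}$ therefore contains the ball of radius $3\eta$. So $w$
can be produced by such jumps at total rate $|w|/(3\eta)$. Their second moment
is at most $27\eta|w|=O(\Om\eta^{\tau+2})=O(\ep)$.
\end{proof}

The tangent space of $\bP$ at $\Pi=\phi\phi^*$ consists of the matrices
$\chi\phi^*+\phi\chi^*$ with $\chi\perp\phi$. We regard vector fields on $\bP$
as maps into $\cH$.

\begin{lemma}\label{L:drift}
Suppose all states are regular. Then there exist a finite set $F\subset\Si$, a
smooth vector field $v$, and a smooth function $r$ on $\bP$ such that
\begin{equation}\label{drift}
    \cD\Pi - v(\Pi) + r(\Pi)\Pi \in \cone^\circ(F), \qquad \Pi\in\bP.
\end{equation}
We may take $v$ to have finitely many Fourier modes for the action of $\bT$.
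\end{lemma}

\begin{proof}
Fix $\Pi=[\phi]$, and choose $j$ with $e_j^*\phi\ne0$. The states with at most
two nonzero coordinates span $\cH$ and lie in $\Si$, so $\cone^\circ(\Si)$ is
nonempty. Choose $Z\in\cone^\circ(\Si)$ so small that $\cD\Pi-Z$ is positive
definite on $\phi^\perp$. Orthogonal projection maps $e_j^\perp$ onto
$\phi^\perp$, so some $Z'\in\cone(\Si_j)$ has the same compression to
$\phi^\perp$ as $\cD\Pi-Z$. Then $\cD\Pi-Z-Z'$ is a tangent vector plus a real
multiple of $\Pi$, and $Z+Z'\in\cone^\circ(\Si)$.

This gives \eqref{drift} at $\Pi$ for some $F$, $v$, and $r$, and hence on a
neighborhood of $\Pi$. Take a finite subcover, let $F$ be the union of the
corresponding sets, and combine the choices of $v$ and $r$ by a partition of
unity. Since $\cone^\circ(F)$ is convex, \eqref{drift} holds on $\bP$. By
compactness, it still holds if $v$ is replaced by a Fej\'er mean of high order.
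\end{proof}

\begin{thm}\label{T:upper}
Let $L\ge2D-2$. For almost every $(H,c)$,
\[
    \limsup_{\Om\to\infty}\frac{\log K(\Om H,c)}{\log\Om} \le 2-\frac2{D-1}.
\]
If $D=3$, then in fact $K(\Om H,c)=O(\Om)$.
\end{thm}

\begin{proof}
By Remark \ref{R:elliptic}, we may assume that Lemma \ref{L:drift} applies, and
we may assume that Assumption \ref{A:H} holds. It suffices to construct
ensembles of size $O(\Om^{2-2/(\tau+2)})$.

We first remove the oscillating part of $v$ by the classical method of
averaging. Let $\bar v$ be the average of $v$ under $\bT$. Its flow commutes
with $\bT$. It therefore preserves $\Si_j$, which is a component of the fixed
set of the circle that rotates the $j$th coordinate.

Scalar matrices act trivially on $\bP$, so the modes of $v-\bar v$ are indexed
by nonzero $n\in\bZ^D$ with $\sum_jn_j=0$. On such a mode, the Lie derivative
along $X$ is multiplication by $\pm\ii\sum_jn_jh_j\ne0$. Hence there is a smooth
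vector field $u$ on $\bP$ with $v-\bar v=du\cdot X-Xu$. Extend $u$ to a
compactly supported field on $\cH$, and let $\Psi$ be its flow at time $1/\Om$.
Then $\Psi$ preserves $\bP$, and its first two derivatives are bounded uniformly
in $\Om\ge1$. Also, $\Psi={\rm id}+u/\Om+O(\Om^{-2})$ in $C^1$. Thus, uniformly
on $\bP$,
\begin{equation}\label{average}
    d\Psi\cdot(\Om X+\bar v) = (\Om X+v)\circ\Psi + O(1/\Om).
\end{equation}

Next we discretize $\Om X+\bar v$. Fix a small $\ep>0$. Let $F_j$ be a finite
$\ep^2$-dense subset of $\Si_j$ that contains $F\cap\Si_j$. Let $\La_j$ be the
lattice of Lemma \ref{L:lattice}, and let $E=\bigcup_j\La_jF_j$. Then
$F\subset E$, and $|E|$ has the required order.

For each $\Pi\in E$, fix a representation $\Pi=y\cdot\Pi_0$ with $y\in\La_j$ and
$\Pi_0\in F_j$. Choose $\Pi_1\in F_j$ within $\ep^2$ of the image of $\Pi_0$
under the flow of $\bar v$ at time $\ep$. Let $\Pi$ jump to $y\cdot\Pi_1$ at
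rate $1/\ep$, and to $x\cdot\Pi$ at rate $q_x$ for $x\in\La_j$. By Taylor's
theorem and the invariance of $\bar v$, the resulting rates $q(\Pi,\Pi')$
satisfy
\begin{align*}
    \sum_{\Pi'}q(\Pi,\Pi')(\Pi'-\Pi) &= \Om X\Pi + \bar v(\Pi) + O(\ep),\\
    \sum_{\Pi'}q(\Pi,\Pi')\|\Pi'-\Pi\|^2 &= O(\ep),
\end{align*}
with constants independent of $\ep$ and $\Om$.

Finally, write $\widetilde\Pi=\Psi(\Pi)$. By Taylor's theorem for $\Psi$ and
\eqref{average},
\[
    \cL_\Om\widetilde\Pi
        - \sum_{\Pi'}q(\Pi,\Pi')(\widetilde\Pi'-\widetilde\Pi)
        + r(\widetilde\Pi)\widetilde\Pi
    = \cD\widetilde\Pi - v(\widetilde\Pi) + r(\widetilde\Pi)\widetilde\Pi
        + O(\ep+1/\Om).
\]
By \eqref{drift}, if $\ep$ is small and $\Om$ is large, the right side lies in a
fixed compact subset of $\cone^\circ(F)$. Since $\Psi\to{\rm id}$, this compact
set is contained in $\cone(\Psi(F))$ for large $\Om$. So $\Psi(E)$ satisfies
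\eqref{link} with nonnegative off-diagonal coefficients. Taking traces shows
that the rows sum to zero, and $\Psi(E)$ is an ensemble.
\end{proof}

\subsection{A matching lower bound}

We now show that, for suitable jump operators, an ensemble cannot avoid the
orbits of dimension at least $d$. Let $\one=(1,\ldots,1)^T$. For $\ep>0$,
consider the conditions
\begin{equation}\label{reset}
    \ka<2D^2+1, \qquad \sum_l|e_k^*c_l\phi|^2>\frac12, \qquad
    \sum_l|\one\wedge c_l\phi|^2<\ep,
\end{equation}
for all $k$ and all unit vectors $\phi$. They are open. For $L\ge D$, they hold
when $c_l=\one e_l^*$ for $l\le D$ and $c_l=0$ otherwise.

\begin{lemma}\label{L:wide}
There is an $\ep>0$, depending only on $D$, with the following property. If
$(H,c)$ satisfies Assumption \ref{A:H} and \eqref{reset}, then there is an $a>0$
such that, for large $\Om$, every ensemble of $(\Om H,c)$ has a member
$\phi\phi^*$ with $|e_m^*\phi|\ge a$ for at least $D-1$ values of $m$.
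\end{lemma}

\begin{proof}
In this proof, subscripts on $\phi$ and $\psi$ denote coordinates. Suppose the
conclusion fails. Then there are ensembles, with $\Om_n\to\infty$, in which each
member has two coordinates of modulus at most $1/n$. Let $\vpi_n$ be a
stationary distribution of the $n$th chain, regarded as a measure on $\bP$.
Along a subsequence, $\vpi_n\to\vpi$ weakly. By \eqref{follow} and stationarity,
$\vpi$ is invariant under $e^{sX}$, and hence under $\bT$. Since $\vpi$ is
carried by the states with two zero coordinates, we can fix $k$ with
$\vpi(\Si_k)\ge1/D$.

For a pair of pure states $(\phi\phi^*,\psi\psi^*)$, write $x=|\phi_k|$ and
$y=|\psi_k|$. Let $J_n$ be the measure on $\bP\times\bP$ that gives mass
$\vpi_n(\Pi_i)Q_{ij}(y-x)^2$ to $(\Pi_i,\Pi_j)$. We have
\[
    (y-x)^2 \le 2-2|\phi^*\psi| \le \|\psi\psi^*-\phi\phi^*\|^2.
\]
So by \eqref{QV}, the first marginal of $J_n$ is at most $2\ka\vpi_n$. Along a
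further subsequence, $J_n\to J$. The first marginal of $J$ is at most
$2\ka\vpi$, and $\psi$ has two zero coordinates $J$-almost everywhere.

We first bound $J(x=0,y>0)$ from below. For $b>0$,
\[
    \frac{by^2}{b+y^2} - \frac{bx^2}{b+x^2}
    = \frac{b^2}{(b+x^2)^2}\Big(y^2-x^2-\frac{(y^2-x^2)^2}{b+y^2}\Big).
\]
Sum this against $\vpi_n(\Pi_i)Q_{ij}$. The left side gives zero by
stationarity. By \eqref{link}, $\sum_jQ_{ij}(y^2-x^2)=(\cD\Pi_i)_{kk}$. Hence
\[
    \int\frac{b^2(\cD\Pi)_{kk}}{(b+x^2)^2}\,d\vpi_n
    = \int\frac{b^2(x+y)^2}{(b+x^2)^2(b+y^2)}\,dJ_n.
\]
Both integrands are continuous, and the second is at most $2$. Let $n\to\infty$
and then $b\to0$. On $\Si_k$, we have
$(\cD\Pi)_{kk}=\sum_l|e_k^*c_l\phi|^2$, and so
\begin{equation}\label{outflow}
    J(x=0,\ y>0) = \int_{\Si_k}(\cD\Pi)_{kk}\,d\vpi \ge \frac1{2D}.
\end{equation}

We now bound the same quantity from above. For $\theta\in(0,1)$, call $\phi$
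\textit{aligned} if
\[
    |\phi_m-\phi_{m'}|^2 < \theta(|\phi_m|^2+|\phi_{m'}|^2)
\]
for some $m\ne m'$. This forces both coordinates to be nonzero, with the cosine
of their phase difference greater than $1-\theta$. Since $\vpi$ is invariant
under $\bT$, we can fix $\theta$, depending only on $D$, so that
$J(\phi\text{ aligned})\le1/(4D)$.

Let $R=|\phi\wedge\one\wedge\psi|^2$. By Lemma \ref{L:nec}(i) and \eqref{reset},
$\sum_jQ_{ij}R(\Pi_i,\Pi_j)\le\ep$. The function $1_{\{x\ne y\}}R/(y-x)^2$ is
lower semicontinuous, so its $J$-integral is at most $\ep$.

Suppose $x=0$, $\phi$ is not aligned, and $\psi_m=\psi_{m'}=0$ with $m\ne m'$.
Write $\psi=\beta\phi+\gamma\one+z$, with $z$ orthogonal to $\phi$ and $\one$.
Since $\phi$ is not aligned,
\[
    |z|^2 \ge |\beta\phi_m+\gamma|^2 + |\beta\phi_{m'}+\gamma|^2
        \ge \theta|\gamma|^2.
\]
Since $\phi_k=0$, we have $y\le|\gamma|+|z|\le2\theta^{-1/2}|z|$ and
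$R=|\phi\wedge\one|^2|z|^2\ge|z|^2$. Thus $R\ge\theta y^2/4$. It follows that
\[
    J(x=0,\ y>0) \le \frac1{4D} + \frac{4\ep}\theta,
\]
which contradicts \eqref{outflow} if $\ep<\theta/(16D)$.
\end{proof}

\begin{thm}\label{T:lower}
Let $L\ge2D-2$. For all $(H,c)$ in a set of positive measure,
\[
    \lim_{\Om\to\infty}\frac{\log K(\Om H,c)}{\log\Om} = 2-\frac2{D-1}.
\]
If $D=3$, then $\log_2K(\Om H,c)=\log_2\Om+O(1)$ for almost every $(H,c)$.
\end{thm}

\begin{proof}
The case $D=3$ follows from Theorems \ref{T:linear} and \ref{T:upper}, so let
$d\ge2$. Near a Hamiltonian with simple spectrum, the basis $e_j$ can be chosen
continuously. Hence Lemma \ref{L:wide} and Theorem \ref{T:upper} both apply to
almost every system in a nonempty open set. Fix such a system, and fix
$\sigma>1/(d-1)$. The constants below do not depend on $\Om$ or on the ensemble.

Let $\Om$ be large. In any ensemble, let $\Pi_0$ be the member given by Lemma
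\ref{L:wide}, with all coordinates other than the $j$th of modulus at least $a$.
Let $k$ be the index used to define $\om^{(j)}$. For $m\ne j,k$, the $(m,k)$
entry of $\Pi_0$ has modulus at least $a^2$, and $e^{sX}$ multiplies it by
$e^{-2\pi\ii s\om^{(j)}_m}$. By Theorem \ref{T:dioph}(ii), there is a $\gamma>0$
such that
\[
    \|e^{sX}\Pi_0-e^{s'X}\Pi_0\| \ge \gamma\min(|s-s'|,|s-s'|^{-\sigma}),
    \qquad s\ne s'.
\]
Also, $\|Xe^{sX}\Pi_0\|\ge ga^2$ for all $s$.

Define $\eta$ and $\ell$ by
\[
    \ell = \eta^{-1/\sigma}, \qquad (2\ka\ell/\Om)^{1/2} = \gamma\eta/4.
\]
Then $\eta\to0$, $\eta\Om\to\infty$, and $\ell$ is a constant multiple of
$\Om^{1/(2\sigma+1)}$. The states $e^{n\eta X}\Pi_0$, for integers
$0\le n\le\ell/\eta$, are $\gamma\eta$-separated. By Lemma \ref{L:follow}, each
is within $\gamma\eta/4$ of a member. This gives at least $\ell/\eta$ members
$\Pi'$, with $\|X\Pi'\|\ge ga^2/2$, about which the balls of radius
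$\gamma\eta/5$ are disjoint.

Let $\Pi$ be a member in the ball about $\Pi'$, and let $A$ be a constant. Lemma
\ref{L:follow}, with $s=A/\Om$, gives a member $\Pi^+$ such that
\[
    \Pi^+-\Pi = \frac A\Om(X\Pi'+Z), \qquad \|Z\| \le (2\ka/A)^{1/2}+o(1),
\]
as $\Om\to\infty$. Fix $A$ so that $\|Z\|\le ga^2/4$ for large $\Om$. The step
$\Pi^+-\Pi$ then has length $O(1/\Om)$ and positive inner product with $X\Pi'$.
Start at $\Pi'$ and repeat this step until the ball is left. The members visited
are distinct, and their number is at least a constant multiple of $\eta\Om$.

Summing over the balls, $K(\Om H,c)$ is at least a constant multiple of
$\ell\Om$, and hence of $\Om^{1+1/(2\sigma+1)}$. As $\sigma\downarrow1/(d-1)$,
the exponent tends to $2d/(d+1)=2-2/(D-1)$. Theorem \ref{T:upper} gives the
reverse inequality.
\end{proof}

\begin{rmk}
Two finer questions are not decided here. For $(D-2)/2\le L\le D-2$, we do not
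know whether $\{K<\infty\}$ has positive measure. For $D-1\le L\le2D-3$, we have
shown that $K(\Om H,c)$ is almost always finite and at least linear in $\Om$,
but we have not bounded its growth from above.
\end{rmk}

\appendix
\section{Appendix}

\subsection{Eigenvalues of finite Markov chains}

The following is the bound of Dmitriev and Dynkin \cite{DD} (see also
\cite{KeS}), applied to the stochastic matrix $I+\de Q$ for small $\de>0$.

\begin{thm}\label{T:DD}
If $\la$ is an eigenvalue of the generator $Q$ of a Markov chain with $N\ge2$
states, then
\[
    |\operatorname{Im}\la| \le \cot(\pi/N)\,|\operatorname{Re}\la|
        \le \frac N\pi\,|\operatorname{Re}\la|.
\]
\end{thm}

\subsection{Linear flows on the torus}

\begin{thm}\label{T:dioph}
Let $d\ge2$. Almost every $\om\in\bR^d$ has the following properties.
\begin{enumerate}[(i)]
    \item For each $\tau>d-1$, there is a $C_0$ such that, for all small
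    $\eta>0$, the set $\{s\om:0\le s\le C_0\eta^{-\tau}\}$ is $\eta$-dense in
    $\bR^d/\bZ^d$.
    \item For each $\sigma>1/(d-1)$, there is a $\gamma>0$ such that
    $\dist(s\om,\bZ^d)\ge\gamma\min(s,s^{-\sigma})$ for all $s>0$.
\end{enumerate}
\end{thm}

\begin{rmk}
Part (i) is the bound on the ergodization time in \cite{BGW}. It holds whenever
$|n|^\tau|n\cdot\om|$ is bounded below on $\bZ^d\setminus\{0\}$, which is the
case for almost every $\om$. For (ii), let $\theta=(\om_2,\ldots,\om_d)/\om_1$.
For almost every $\om$, the numbers $q^\sigma\dist(q\theta,\bZ^{d-1})$,
$q=1,2,\ldots$, are bounded below by a positive constant \cite[Chapter
VII]{Ca}. If $p\in\bZ^d$ is nearest to $s\om$ and $p_1\ne0$, apply this with
$q=|p_1|$. If $p_1=0$, then $|s\om-p|\ge s|\om_1|$.
\end{rmk}

\end{document}
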